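# A short proof of the threshold for line percolation in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balister, Bollobás, Lee and Narayanan determined the critical probability of $r$-neighbour line percolation on $[n]^3$ up to a constant factor. We give a short, elementary proof of their theorem. The hard direction is a single union bound, applied to a new deterministic lemma: every percolating set has many points on the pairwise intersections of some bounded set of planes.

## 1. Introduction

Fix an integer $r\ge 2$. All *lines* and *planes* below are axis-parallel lines and planes of the grid $[n]^3$. In line percolation, a set $A\subseteq[n]^3$ of *seeds* is infected initially. Whenever a line contains at least $r$ infected points, the whole line becomes infected. The set $A$ *percolates* if every point is eventually infected.

Let $\vartheta_p$ be the probability of percolation when each point is a seed independently with probability $p$, and let
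$$p_c(n,r,3)=\inf\{p:\vartheta_p\ge 1/2\}.$$
The main theorem of Balister, Bollobás, Lee and Narayanan [2] is the following.

**Theorem 1** ([2, Theorem 2.2]). *Fix $r\ge2$, and let $s=\lfloor\sqrt{r+1/4}-1/2\rfloor$ and $\gamma=(r+s^2+s)/(2s+2)$. Then, as $n\to\infty$,*
$$p_c(n,r,3)=\Theta\big(n^{-1-1/(r-\gamma)}\big).$$

### Previous work

Line percolation was introduced in [2] as a variant of bootstrap percolation on the Hamming torus, which was studied by Gravner, Hoffman, Pfeiffer and Sivakoff [4]. Gravner, Sivakoff and Slivken [5] later developed a general theory of such growth rules in two dimensions. To my knowledge, the proof in [2] is the only previous proof of Theorem 1.

The difficult part is the lower bound on $p_c$, because a plane can receive infection from outside. The proof in [2] runs a modified process, with a stopping rule that monitors $s+1$ different counts of planes. It sums over the possible histories of a fixed plane and conditions on the points infected from outside that plane. It then removes the conditioning, one step at a time, with a variant of the FKG inequality. The case $r=2$ is treated separately.

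### What is new

Lemma 3 below replaces that whole analysis. We regard planes as the vertices of a graph and infected lines as its edges, and we stop as soon as a component has at least $2s+2$ vertices. This component has bounded size, and a sum over its degrees shows that it carries at least $r-\gamma$ seeds per vertex. A union bound then gives the lower bound on $p_c$. The argument uses no conditioning, no correlation inequality and no two-dimensional estimate, and it covers all $r\ge2$ at once.

Stopping a merging process when it first reaches a given size is an idea of Aizenman and Lebowitz [1]. Balogh, Bollobás and Morris [3] combined this idea with a deterministic density bound in graph bootstrap percolation. Weighing the number of seeds against the number of coordinates they use is central to the two-dimensional theory in [5].

The upper bound on $p_c$ uses the construction of alternating rows and columns from [2], a version of which appears in [4]. That idea is not new, but we give a short direct calculation so that the proof is self-contained. No result from the references is used.

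### Notation

Put $k=s+1$, so that $k(k-1)\le r<k(k+1)$ and
$$\gamma=\frac r{2k}+\frac{k-1}2 .$$
Put $\rho=r-\gamma$. These definitions give
$$2\le k\le r,\qquad k-1\le\gamma<k,\qquad \rho=(2k-1)\gamma-k(k-1)>0. \tag{1}$$
Finally, write
$$q=np,\qquad \lambda=nq^{\rho},\qquad\text{so that}\qquad p=\lambda^{1/\rho}\,n^{-1-1/\rho}.$$

We prove Theorem 1 in the following quantitative form.

**Theorem 2.** *There is a constant $K=K(r)$ such that, for all $n\ge 2r^2$ and $0<p\le 1/n$:*

(a) *if $\lambda\le1$, then $\vartheta_p\le K\lambda^{2k}$;*

(b) *if $\lambda\ge1$, then $\vartheta_p\ge 1-K/\lambda$.*

To deduce Theorem 1, note that for fixed $\lambda$ we have $p\le1/n$ once $n$ is large. A sufficiently small constant $\lambda$ then gives $\vartheta_p<1/2$, and a sufficiently large one gives $\vartheta_p\ge1/2$. Since $\vartheta_p$ is increasing in $p$, it follows that $p_c(n,r,3)=\Theta(n^{-1-1/\rho})$.

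## 2. The lower bound on $p_c$

**Lemma 3.** *Let $n\ge r$ and suppose that $A\subseteq[n]^3$ percolates. Then there is a set of $v$ planes, for some $2k\le v\le4k-2$, such that at least $\rho v$ seeds lie on two or more of these planes.*

*Proof.* List all the lines, without repetition, so that each contains at least $r$ points that are seeds or lie on earlier lines. This can be done greedily. Indeed, when no further line can be appended, the union of $A$ and the listed lines is closed under the infection rule. It therefore equals $[n]^3$, and since $n\ge r$, no line remains unlisted.

**Step 1: find a bounded component.** Each line lies in exactly two planes and is their intersection. Regard the $3n$ planes as vertices, and each line as an edge joining its two planes. Add these edges one at a time, in the listed order. The final graph is the complete tripartite graph $K_{n,n,n}$, which is connected and has $3n\ge2k$ vertices. So we may stop at the first moment when some component $H$ has at least $2k$ vertices.

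Let $H$ have $v$ vertices and $m$ edges. Before the last edge was added, every component had at most $2k-1$ vertices, and hence every degree was at most $2k-2$. Therefore $2k\le v\le4k-2$, and every degree in $H$ lies between $1$ and $2k-1$. Since $H$ is connected,
$$m\ge v-1\ge\Big(1-\frac1{2k}\Big)v. \tag{2}$$

**Step 2: count seeds.** Say that two distinct lines *cross* if they share a point. Let $X$ be the number of unordered pairs of crossing lines of $H$, and let $S$ be the number of seeds in the union of the lines of $H$.

Crossing lines lie in a common plane, so any earlier line that crosses a line of $H$ also belongs to $H$. If a line of $H$ crosses exactly $j$ earlier lines, then it contains at least $r-j$ seeds that lie on no earlier line. Summing over the lines of $H$ counts each seed at most once and each crossing pair exactly once. Hence
$$S\ge rm-X. \tag{3}$$

**Step 3: count crossings.** A plane of degree $d$ in $H$ contains $d$ lines of $H$. They run in at most two directions, so they form at most $\lfloor d^2/4\rfloor$ crossing pairs. For $1\le d\le2k-1$ we have
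$$\lfloor d^2/4\rfloor\le \frac k2\,(d-1).$$
Indeed, for $d=2i-1$ with $1\le i\le k$, this says that $i(i-1)\le k(i-1)$. For $d=2i$ with $1\le i\le k-1$, it follows from $i^2\le(i+1)(i-\frac12)\le k(i-\frac12)$. The degrees in $H$ sum to $2m$, so
$$X\le\frac k2\,(2m-v). \tag{4}$$

Combining (2), (3) and (4), and using $r\ge k$, we obtain
$$S\ \ge\ (r-k)m+\frac{kv}2\ \ge\ \Big[(r-k)\Big(1-\frac1{2k}\Big)+\frac k2\Big]v\ =\ \Big[r-\frac r{2k}-\frac{k-1}2\Big]v\ =\ \rho v.$$
Each of these $S$ seeds lies on a line of $H$, and hence on at least two of the $v$ planes of $H$. ∎

*Proof of Theorem 2(a).* There are at most $(3n)^v$ sets of $v$ planes. For each such set, at most $v^2n$ points lie on two or more of its planes. Let $t=\lceil\rho v\rceil\le rv$. Since $q\le1$, the probability that at least $t$ of these points are seeds is at most
$$(v^2np)^t\le v^{2rv}q^{\rho v}.$$
By Lemma 3 and the union bound, for $\lambda\le1$,
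$$\vartheta_p\le\sum_{v=2k}^{4k-2}(3n)^v\,v^{2rv}q^{\rho v}=\sum_{v=2k}^{4k-2}\big(3v^{2r}\lambda\big)^v\le K\lambda^{2k}. \qquad\blacksquare$$

## 3. The upper bound on $p_c$

*Proof of Theorem 2(b).* Fix a plane and identify it with $[n]^2$. Let $\ell=\lfloor n/(2r)\rfloor$, so that $\ell\ge r$, $\ell\ge n/(4r)$ and $\ell p\le1/2$. For $1\le j\le2r-1$, put
$$B_j=\{(j-1)\ell+1,\dots,j\ell\}^2,\qquad t_j=r-\lfloor j/2\rfloor .$$
Let $E_j$ be the event that some row (if $j$ is odd) or some column (if $j$ is even) contains at least $t_j$ seeds inside $B_j$. The squares $B_j$ are disjoint, so these events are independent. Call the plane *good* if they all occur.

**A good plane becomes fully infected.** Let $M_j$ be a row or column witnessing $E_j$. The $\lfloor j/2\rfloor$ lines $M_{j-1},M_{j-3},\dots$ cross $M_j$ at distinct points outside $B_j$. Together with the $t_j$ seeds inside $B_j$, this gives $r$ points of $M_j$. By induction on $j$, every $M_j$ becomes infected. The $r$ rows $M_1,M_3,\dots,M_{2r-1}$ then infect every column.

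**The probability that a plane is good.** For $1\le t\le r$, a given set of $\ell$ points contains at least $t$ seeds with probability at least
$$\binom{\ell}{t}p^t(1-p)^{\ell}\ \ge\ \Big(\frac{\ell p}{t}\Big)^t(1-\ell p)\ \ge\ \frac12\Big(\frac q{4r^2}\Big)^t .$$
The $\ell$ rows of $B_j$ are independent, as are its $\ell$ columns. Also $1-(1-x)^\ell\ge1-e^{-\ell x}\ge\frac12\min\{1,\ell x\}$ for $0\le x\le1$. So for some $c=c(r)>0$,
$$\mathbb P(E_j)\ \ge\ c\min\{1,\,nq^{t_j}\}\ =\ c\min\{1,\,\lambda q^{\gamma-\lfloor j/2\rfloor}\}\ \ge\ c\min\{1,\,q^{\gamma-\lfloor j/2\rfloor}\},$$
where the last step uses $\lambda\ge1$. Since $q\le1$ and $k-1\le\gamma<k$, the last minimum equals $q^{\gamma-\lfloor j/2\rfloor}$ for $j\le2k-1$, and equals $1$ for $j\ge2k$. By (1), the plane is therefore good with probability at least
$$c^{2r-1}\prod_{j=1}^{2k-1}q^{\gamma-\lfloor j/2\rfloor}=c^{2r-1}q^{(2k-1)\gamma-k(k-1)}=c^{2r-1}q^\rho=c^{2r-1}\frac\lambda n .$$

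**Conclusion.** Let $Y$ be the number of good planes among the $n$ planes perpendicular to a fixed axis. These planes are disjoint, so $Y$ is binomial, with mean $\mu\ge c^{2r-1}\lambda$. If $Y\ge r$, then every line parallel to that axis acquires $r$ infected points, and $A$ percolates.

If $\mu\ge2r$, Chebyshev's inequality gives $\mathbb P(Y<r)\le4/\mu\le2r/\mu$. If $\mu<2r$, the bound $\mathbb P(Y<r)\le 2r/\mu$ is trivial. Hence $1-\vartheta_p\le2r/\mu\le K/\lambda$. ∎

This completes the proof of Theorem 2, and so of Theorem 1.

**Remark.** The two bounds match because they describe the same configuration. The lines $M_1,\dots,M_{2k-1}$ are $k$ rows and $k-1$ columns of one plane. In the graph of Lemma 3 they form a star on $2k$ vertices, and the construction uses $r(2k-1)-k(k-1)=2k\rho$ seeds to infect them. For this star and these seeds, (2), (3) and (4) are all equalities.
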